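\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref,amssymb,amsthm,mathtools}
\usepackage{enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\pica}{\Pi^1_1\mbox{-}\mathsf{CA}_0}
\newcommand{\Nb}{\mathbb N}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\Rb}{\mathbb R}
\newcommand{\spc}[1]{\mathcal{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hull}{hull}
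\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\midr}{mid}

\title{Nonexpansive maps and transfinite recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the weak$^*$ form of Kirk's fixed point theorem and the Sine--Soardi fixed point theorem for hyperconvex spaces are each equivalent to $\atr$ over $\aca$. Transfinite recursion is therefore needed to find fixed points of $1$-Lipschitz maps on complete separable metric spaces, even when these points are unique. It also suffices for Borel nonexpansive maps on the unit ball of $\ell_\infty$. The existence of minimal invariant sets, on which the usual proofs rest, is equivalent to $\pica$ for the weak$^*$ topology. For the weak topology, both this principle and Kirk's theorem are provable in $\aca$.
\end{abstract}

\maketitle

\section{Introduction}

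A map $T\colon\spc X\to\spc X$ on a metric space is \emph{nonexpansive} if $d(Tx,Ty)\le d(x,y)$ for all $x,y$. This is the limiting case of Banach's contraction principle, and the central theorems of metric fixed point theory give geometric conditions on $\spc X$ under which such maps still have fixed points. For sets $A,B$ we write $\delta(A,B)=\sup\{d(a,b):a\in A,\ b\in B\}$, and we identify a point with its singleton.

\begin{Definition}
A bounded set $C$ with more than one point is \emph{diametral} if $\delta(u,C)=\diam C$ for all $u\in C$. A convex set has \emph{normal structure} if none of its closed convex subsets is diametral. A convex subset of a dual space has \emph{weak$^*$ normal structure} if none of its weak$^*$ closed convex subsets is diametral.
\end{Definition}

\begin{Theorem}[Kirk~\cite{Kirk65}]\label{thKirk}
If $K$ is a nonempty weakly compact convex set with normal structure, then every nonexpansive $T\colon K\to K$ has a fixed point.
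\end{Theorem}

The same proof applies to weak$^*$ compact convex sets with weak$^*$ normal structure (see~\cite{Lim80}). We call this the \emph{weak$^*$ Kirk theorem}. In both cases the proof begins with the following consequence of Zorn's lemma, which is also the starting point of much of the later theory~\cite{GK}. A set $C$ is \emph{invariant} if $T(C)\subseteq C$.

\begin{Theorem}[Minimal set principle]\label{thMin}
Let $K$ be nonempty, convex and weakly (or weak$^*$) compact, and let $T\colon K\to K$ be nonexpansive. Then there is a minimal nonempty invariant weakly (or weak$^*$) closed convex subset of $K$.
\end{Theorem}

Another classical theorem, usually proved in the same way, replaces convexity by an intersection property of balls.

\begin{Definition}
A metric space is \emph{hyperconvex} if every family of closed balls $\overline B_{r_i}(x_i)$ with $d(x_i,x_j)\le r_i+r_j$ for all $i,j$ has a common point.
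\end{Definition}

\begin{Theorem}[Sine~\cite{Sine}, Soardi~\cite{Soardi}; see also Baillon~\cite{Baillon}]\label{thSS}
Every nonexpansive self-map of a bounded hyperconvex space, such as the unit ball of $\ell_\infty$, has a fixed point.
\end{Theorem}

Whether infinitary arguments are really needed in this subject is an old question; see Kirk's survey~\cite{Kirk03}. The axiom of choice can be removed from Theorem~\ref{thKirk}, as Fuchssteiner~\cite{Fuch} showed by means of Zermelo's fixed point theorem, but this only trades it for a transfinite iteration. Reverse mathematics makes the question precise. Fern\'andez-Duque, Shafer, Towsner and Yokoyama~\cite{FSTY} proved that Caristi's theorem for Borel maps is equivalent to Towsner's system $\mathsf{TLPP}_0$~\cite{Towsner}, which lies strictly between $\atr$ and $\pica$. As they point out, that strength comes from the complexity of the maps. For continuous maps Caristi's theorem is equivalent to $\aca$~\cite{PY,FSTY}, and the theorems of Brouwer and Schauder are equivalent to $\wkl$~\cite{ST}. For nonexpansive maps, the closest earlier work we know is that of Neumann~\cite{Neumann}, who showed that finding a fixed point on the unit ball of Hilbert space is exactly as hard as taking a limit.

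Our goal is to determine the strength of Theorems~\ref{thKirk}, \ref{thMin} and~\ref{thSS}. We work over $\aca$, and all convex sets and metric spaces are separable unless we say otherwise.

The main result (Theorem~\ref{thMain}) is that the weak$^*$ Kirk theorem and the Sine--Soardi theorem are both equivalent to $\atr$. To our knowledge these are the first classical fixed point theorems for \emph{continuous} maps that have been shown to require transfinite recursion. The reversal uses a very concrete space, the nondecreasing functions on a countable set of reals with the supremum metric. It also has a consequence outside of logic: there is no Borel method of finding the fixed points, even when they are unique (Corollary~\ref{corBorel}). Moreover, the Sine--Soardi theorem for Borel maps on the nonseparable unit ball of $\ell_\infty$ is still provable in $\atr$. It is thus strictly weaker than Caristi's theorem for Borel maps, although for continuous maps it is the stronger of the two.

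The upper bounds require new proofs, since the weak$^*$ minimal set principle turns out to be equivalent to $\pica$ (Theorem~\ref{thPi}). In contrast, for the weak topology both the minimal set principle and Kirk's theorem are provable in $\aca$ (Theorem~\ref{thACA}). The usual proofs for the two topologies are word for word the same, yet only one of the two theorems needs the transfinite.

\section{Subsystems of second-order arithmetic}

Our reference for $\rca$, $\wkl$, $\aca$, $\atr$ and $\pica$ is~\cite{Simpson}. Trees are subtrees of $\Nb^{<\Nb}$, and $\sigma n$ is the sequence $\sigma$ followed by $n$. We freely use that $\aca$ proves the existence of suprema of bounded sequences, the sequential compactness of $[0,1]^\Nb$, and arithmetical transfinite induction on well-orders and on well-founded trees. We also use that $\atr$ proves $\Sigma^1_1$ choice~\cite[Theorem~V.8.3]{Simpson}. The method of pseudohierarchies rests on the following fact.

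\begin{Lemma}[$\aca$; {\cite[Theorem~V.1.9]{Simpson}}]\label{lemOver}
If a $\Sigma^1_1$ formula holds of every well-order, then it holds of some linear order that has an infinite descending sequence.
\end{Lemma}

Avigad~\cite{Avigad} used this method to obtain fixed points of positive arithmetical operators. We need a variant of his argument that keeps an arithmetical invariant.

\begin{Lemma}[$\atr$]\label{lemFP}
Let $\Gamma$ be an arithmetical operator and let $\spc C$ be a nonempty arithmetical class of sets that is closed under unions of nonempty countable chains. Suppose that $X\subseteq\Gamma(X)\in\spc C$ for all $X\in\spc C$, and that $\Gamma$ is monotone on $\spc C$. Then $\Gamma(X)=X$ for some $X\in\spc C$.
\end{Lemma}

\begin{proof}
Fix $X_*\in\spc C$. A \emph{tower} on a linear order $L$ is a sequence $\la X_a\ra_{a\in L}$ in $\spc C$ such that $X_*\subseteq X_a$ for all $a$, $\Gamma(X_b)\subseteq X_a$ whenever $b<a$, and each $m\in\bigcup_aX_a$ has a least $a$ with $m\in X_a$. If $L$ is a well-order, define $X_a=\Gamma(X_*\cup\bigcup_{b<a}X_b)$ by arithmetical transfinite recursion. By transfinite induction the arguments of $\Gamma$ belong to $\spc C$, so this is a tower.

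By Lemma~\ref{lemOver} there is a tower on an order with a descending sequence $a_0>a_1>\cdots$. Let $I=\{b:\forall n\ b<a_n\}$ and $X=X_*\cup\bigcup_{b\in I}X_b$, so that $X\in\spc C$. For each $n$ we have $\Gamma(X)\subseteq\Gamma(X_{a_{n+1}})\subseteq X_{a_n}$. So if $m\in\Gamma(X)$, the least $a$ with $m\in X_a$ lies in $I$, and $m\in X$.
\end{proof}

A \emph{kernel} of a tree $S$ is a set $W\subseteq S$ such that, for $\sigma\in S$, we have $\sigma\in W$ if and only if $\sigma n\in S\setminus W$ for some $n$. By transfinite induction, a well-founded tree has at most one kernel.

\begin{Lemma}[$\aca$]\label{lemKernel}
If every well-founded tree has a kernel, then $\atr$ holds.
\end{Lemma}

\begin{proof}
It suffices to prove $\Delta^0_1$ determinacy~\cite[Theorem~V.8.7]{Simpson}. Given a $\Delta^0_1$ game, cut off each play as soon as its outcome is witnessed, adding one dummy move where needed so that it is the loser's turn. This gives a well-founded tree $S$ on which a player loses by being unable to move. Let $W$ be a kernel of $S$. Moving into $S\setminus W$ is a winning strategy for the first player if the root is in $W$, and for the second player otherwise.
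\end{proof}

Finally, Marcone~\cite{Marcone} showed that $\pica$ is equivalent to the statement that every tree with a path has a leftmost path.

\section{Convex sets and nonexpansive maps}

Complete separable metric spaces $\spc X=\widehat X$, separable Banach spaces and bounded functionals are coded as in~\cite{Simpson}. A nonexpansive map on $\widehat X$ is given by its values on the countable dense set $X$. We state hyperconvexity for \emph{sequences} of balls; for separable spaces this is classically equivalent to the full property, by Lindel\"of's theorem.

\begin{Definition}[$\aca$]
Let $E$ be a separable Banach space. A \emph{convex set} in $E$, or in $E^*$, is the norm closure $K$ of the rational convex combinations of a bounded sequence of vectors, or of functionals. It is a complete separable metric space under the norm.

A convex set in $E$ is \emph{weakly compact} if every decreasing sequence of convex sets contained in it has a common point. A convex set in $E^*$ is \emph{weak$^*$ compact} if it contains every pointwise limit of a sequence of its elements. A \emph{weak$^*$ closed convex subset} of such a set $K$ is the intersection of $K$ with a sequence of half-spaces $\{f:f(v)\le c\}$, where $v\in E$ and $c\in\Rb$.
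\end{Definition}

The definition of weak compactness is \v Smulian's criterion, which is the property used in~\cite{Kirk65}. On the unit ball of $\ell_\infty$, which we identify with $[0,1]^\Nb$, we consider maps that are nonexpansive for the supremum norm and Baire or Borel for the product topology. These are coded as in~\cite[Section~3 and Appendix~A]{FSTY}. It is shown there that, in $\atr$, Baire functions are Borel, and that the values of a Borel function are obtained by recursion along one fixed well-order.

The next notion allows us to treat hyperconvex spaces and weak$^*$ compact sets together.

\begin{Definition}[$\aca$]\label{defFrame}
Let $\spc X$ be a bounded complete separable metric space, and let $\varphi_i\colon\spc X\to\Rb$, for $i\in\Nb$, be $1$-Lipschitz functions with $d(x,y)=\sup_i(\varphi_i(x)-\varphi_i(y))$. For a sequence $Y$ of points, put
\[
s_Y(i)=\sup_{y\in Y}\varphi_i(y),\qquad \hull Y=\{x:\forall i\ \varphi_i(x)\le s_Y(i)\}.
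\]
We call $\la\varphi_i\ra$ a \emph{frame} if
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} for all $x$ and $Y$, some point of $\hull Y$ is within distance $\sup_i(\varphi_i(x)-s_Y(i))^+$ of $x$;
\item\label{F2} every decreasing sequence of hulls has a common point.
\end{enumerate}
The frame is \emph{normal} if no hull is diametral.
\end{Definition}

As the $\varphi_i$ are $1$-Lipschitz, the quantity in~\ref{F1} is exactly $\dist(x,\hull Y)$, and this distance is therefore arithmetical in $x$ and $Y$. For $x\in\hull Y$ and any $z$, we have $d(x,z)\le\sup_i(s_Y(i)-\varphi_i(z))=\delta(Y,z)$. Hence
\begin{equation}\label{eqHull}
\delta(\hull Y,B)=\delta(Y,B)\quad\text{for every }B.
\end{equation}

\begin{Lemma}[$\aca$]\label{lemFrame}\
\begin{enumerate}[label=(\roman*)]
\item Every bounded hyperconvex complete separable metric space has a normal frame.
\item Every weak$^*$ compact convex set has a frame whose hulls are weak$^*$ closed convex subsets. In particular, the frame is normal if the set has weak$^*$ normal structure.
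\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $\varphi_i=d(\cdot,a_i)$, where $\la a_i\ra$ is dense. Then $\hull Y$ is the intersection of the balls $\overline B_{s_Y(i)}(a_i)$. For~\ref{F1}, apply hyperconvexity to these balls together with the ball of the stated radius about $x$. For~\ref{F2}, apply it to the balls of all the hulls at once; any two of them meet. Finally, apply it to the balls of $\hull Y$ together with the balls of radius $\frac12\diam Y$ about the points of $Y$. This gives $u\in\hull Y$ with $\delta(u,\hull Y)=\delta(u,Y)\le\frac12\diam Y$, so the frame is normal.

(ii) Let $\varphi_i(f)=f(v_i)$, where $\la v_i\ra$ is dense in the unit ball of $E$. Every sequence in $K$ has a pointwise convergent subsequence, whose limit lies in $K$. This gives~\ref{F2}. For~\ref{F1}, let $r=\sup_i(f(v_i)-s_Y(i))^+$. By density, $\inf_{y\in Y}(f-y)(v)\le r$ for every $v$ in the unit ball, and in particular for every convex combination $v$ of $v_0,\dots,v_{n-1}$. By the separation theorem in $\Rb^n$, there is a rational convex combination $g_n$ of elements of $Y$ with $(f-g_n)(v_i)<r+2^{-n}$ for all $i<n$. The pointwise limit $g$ of a subsequence of $\la g_n\ra$ lies in $\hull Y$, and $\|f-g\|\le r$.
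\end{proof}

\section{An arithmetical proof of Kirk's theorem}\label{secACA}

For the weak topology, Zorn's lemma can be replaced by a recursion of length $\omega$. The reason is that norm closed convex sets are weakly closed, so that the least invariant set containing a point has an explicit description.

\begin{Theorem}[$\aca$]\label{thACA}
The minimal set principle and Kirk's theorem hold for weakly compact convex sets.
\end{Theorem}

\begin{proof}
Consider the terms built from one variable by applying $T$ and taking midpoints. Each term $t$ defines a nonexpansive self-map of $K$. Let $H(x)$ be the closure of $\{t(x):t\text{ a term}\}$. This set is convex and invariant, and by induction on terms it is contained in every invariant closed convex set containing $x$.

Let $\la a_i\ra$ be dense in $K$, and put $g_i(x)=\dist(a_i,H(x))=\inf_t\|a_i-t(x)\|$. Each $g_i$ is $1$-Lipschitz, and $y\in H(x)$ implies $g_i(y)\ge g_i(x)$. Let $\la i_n\ra$ list each number infinitely often. Put $x_0=a_0$ and $x_{n+1}=t(x_n)$, where $t$ is the first term with
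\[
g_{i_n}(t(x_n))>\sup\{g_{i_n}(y):y\in H(x_n)\}-2^{-n}.
\]
Each $x_n$ is the value of a term at $a_0$, so this is an arithmetical recursion on numbers. By weak compactness, there is an $x\in\bigcap_nH(x_n)$. If $y\in H(x)$, then
\[
g_{i_n}(y)<g_{i_n}(x_{n+1})+2^{-n}\le g_{i_n}(x)+2^{-n}
\]
for all $n$. Thus $g_i(y)=g_i(x)$ for all $i$, and $H(y)=H(x)$. So $C=H(x)$ is minimal.

Now let $u\in C$ and $r=\delta(u,C)$. We claim that $\|s(u)-t(u)\|\le r$ for all terms $s,t$, by induction on the sum of their lengths. If one of them is the variable, this holds by the definition of $r$. If one is a midpoint, we use the convexity of balls. Otherwise both begin with $T$, and we use nonexpansiveness. As $H(u)=C$, it follows that $\delta(u,C)=\diam C$. If $K$ has normal structure, then $C$ is a single point, and this point is fixed.
\end{proof}

The idea that the invariant set generated by $u$ has diameter equal to its radius about $u$ goes back to Gillespie and Williams~\cite{GW}; see also~\cite{Kirk81}. It will be used again in Section~\ref{secUpper}. The sets $H(x)$ also give a sharp effective bound.

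\begin{Corollary}\label{corJump}
Let $K$ be a convex set in a separable Banach space, and let $T\colon K\to K$ be nonexpansive. If every nonempty invariant closed convex subset of $K$ contains a fixed point, then a fixed point is computable, uniformly, from the Turing jump of the codes of the space, $K$ and $T$.
\end{Corollary}

\begin{proof}
The function $V(x)=\sup_t\|t(x)-x\|$ is continuous and vanishes at fixed points. So for all $x$ and $n$ there is a term $t$ with $V(t(x))\le2^{-n}$, and this is a $\Pi^0_1$ condition. The jump therefore computes a sequence $x_{n+1}=t_n(x_n)$ with $V(x_{n+1})\le2^{-n-1}$. For $n\ge1$, both $\|x_{n+1}-x_n\|$ and $\|Tx_n-x_n\|$ are at most $2^{-n}$, so the sequence converges to a fixed point at a known rate.
\end{proof}

The hypothesis holds in the setting of Kirk's theorem. By the recent preprint~\cite{OpenAI}, which proves that every reflexive space has the fixed point property, it also holds for all bounded closed convex sets in reflexive spaces. The jump cannot be avoided, as the following counterpart of Neumann's result~\cite{Neumann} shows.

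\begin{Proposition}[$\rca$]
If every nonexpansive self-map of the unit ball of $\ell_2$ has a fixed point, then $\aca$ holds.
\end{Proposition}

\begin{proof}
Let $h\colon\Nb\to\Nb$ be injective and let $a_s=2^{-h(s)-1}$. Define $(Ax)_s=(1-2^{-s})x_s+2^{-s}a_s$. Let $x$ be a fixed point of $A$ followed by the radial projection onto the ball, so that $Ax=cx$ with $c=\max\{1,\|Ax\|\}$. Then $(c-1+2^{-s})x_s=2^{-s}a_s$, whence $0\le x_s\le a_s$ and $\|x\|<1$. Thus $c=1$ and $x_s=a_s$. Given $n$, find $N$ with $\sum_{s\ge N}x_s^2<4^{-n-1}$. Then $n$ is in the range of $h$ if and only if $n=h(s)$ for some $s<N$.
\end{proof}

\section{Fixed points from pseudohierarchies}\label{secUpper}

In the weak$^*$ and hyperconvex settings, least invariant sets are not available in $\atr$. We replace them by a family of invariant sets $Rx$ that has the three properties used above: it is transitive, it depends on $x$ in a Lipschitz way, and the diameter of $Rx$ is attained from $x$.

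\begin{Proposition}[$\atr$]\label{propFrame}
If $\spc X$ has a normal frame, then every nonexpansive $T\colon\spc X\to\spc X$ has a fixed point.
\end{Proposition}

\begin{proof}
Write $\spc X=\widehat X$. A \emph{multimap} is a function $e\colon X\times X\to[0,\infty)$ that is $1$-Lipschitz in each variable and satisfies
\begin{equation}\label{eqLoc}
\forall x,y\in X\ \forall\varepsilon\in\Qb^{>0}\ \exists z\in X\ \bigl(e(x,z)<\varepsilon\ \wedge\ d(y,z)<e(x,y)+\varepsilon\bigr).
\end{equation}
Extend $e$ to $\spc X\times\spc X$ by continuity, and put $Rx=\{y:e(x,y)=0\}$. Then~\eqref{eqLoc} holds for all $x,y\in\spc X$. Applying it repeatedly with summable errors produces points of $Rx$ whose distance from $y$ is arbitrarily close to $e(x,y)$. Thus $e(x,y)=\dist(y,Rx)$, the set $Rx$ has a dense sequence that is uniformly arithmetical in $e$ and $x$, and the Hausdorff distance between $Rx$ and $Rx'$ is at most $d(x,x')$. Conversely, the distance function of any such family of sets is a multimap. We code $R$ by the set $\{\la x,y,q\ra\in X\times X\times\Qb:e(x,y)<q\}$, so that inclusion of codes corresponds to inclusion of all the sets $Rx$.

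Let $\spc C$ be the class of multimaps such that $x,Tx\in Rx$ and
\begin{equation}\label{eqGW}
\delta(Rx,Rx')\le\max\{\delta(Rx,x'),\ \delta(x,Rx')\}
\end{equation}
for all $x,x'$. By continuity it is enough to check this for $x,x'\in X$, so $\spc C$ is arithmetical. As $T$ is nonexpansive, $\spc C$ contains $x\mapsto\{x,Tx\}$. The union of the codes in a chain $\la R_n\ra$ from $\spc C$ is the code of $\inf_ne_n$. This is the multimap whose value at $x$ is the closure of $\bigcup_nR_nx$, and it inherits~\eqref{eqGW}.

For $R\in\spc C$, let $R^0x=\{x\}$, $R^1x=Rx$ and $R^2x=\bigcup_{y\in Rx}Ry$. The sets $R^2x$ again have dense sequences, uniformly in $x$, and are $1$-Lipschitz in $x$ for the Hausdorff distance. Define
\[
\Gamma(R)x=\hull(R^2x),
\]
where the hull is taken of a dense sequence. By~\ref{F1}, the distance from $y$ to this set is $\sup_i(\varphi_i(y)-\sup\varphi_i(R^2x))^+$, which is arithmetical in $e$ and is $1$-Lipschitz in $x$. So $\Gamma$ is an arithmetical operator with multimaps as values. It is monotone, and $Rx\subseteq\Gamma(R)x$.

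We check that $\Gamma(R)$ satisfies~\eqref{eqGW}. Let $c=\max\{\delta(R^2x,x'),\delta(x,R^2x')\}$, so that $\delta(R^jx,R^kx')\le c$ when $j,k\le2$ and one of $j,k$ is $0$. For $j,k\in\{1,2\}$, applying~\eqref{eqGW} to the points of $R^{j-1}x$ and $R^{k-1}x'$ gives
\[
\delta(R^jx,R^kx')\le\max\{\delta(R^jx,R^{k-1}x'),\ \delta(R^{j-1}x,R^kx')\}.
\]
Hence $\delta(R^2x,R^2x')\le c$, and we conclude by~\eqref{eqHull}.

Lemma~\ref{lemFP} now gives $R\in\spc C$ with $\Gamma(R)=R$. Each $Rx$ is a hull, and $y\in Rx$ implies $Ry\subseteq Rx$. By~\eqref{eqGW} with $x'=x$, the continuous function $V(x)=\delta(x,Rx)$ equals $\diam Rx$. Start with any $x_0$, and recursively let $x_{n+1}$ be the first point of the dense sequence of $Rx_n$ with
\[
V(x_{n+1})<\inf\{V(y):y\in Rx_n\}+2^{-n}.
\]
By~\ref{F2} there is an $x\in\bigcap_nRx_n$. For $y\in Rx$ and all $n$, we have $V(y)>V(x_{n+1})-2^{-n}\ge V(x)-2^{-n}$. Therefore $\delta(y,Rx)\ge V(y)\ge\diam Rx$ for every $y\in Rx$. Since the frame is normal, $Rx$ is a single point. It contains both $x$ and $Tx$, so $Tx=x$.
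\end{proof}

This proof depends on separability. For $\ell_\infty$ we use a different argument, in which the fixed point is the limit of a Cauchy sequence indexed by a descending sequence in a pseudohierarchy. For a countable $Y\subseteq[0,1]^\Nb$, let $\midr Y=\frac12(\sup Y+\inf Y)$, computed coordinatewise. This point lies in every closed ball that contains $Y$, and it is within $\frac12\diam Y$ of each point of $Y$.

\begin{Proposition}[$\atr$]\label{propLinf}
Every Baire or Borel nonexpansive map $T\colon[0,1]^\Nb\to[0,1]^\Nb$ has a fixed point.
\end{Proposition}

\begin{proof}
We may assume that $T$ is Borel. Given a linear order $L$, build terms from a variable $\xi$ by forming $Tt$, $\lambda s+(1-\lambda)t$ for rational $\lambda\in[0,1]$, and $m_bt$ for $b\in L$. We write $h(t)$ for the result of substituting $t$ for $\xi$ in $h$. Let $M_a$ be the set of terms in which $m_b$ occurs only for $b<a$.

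A \emph{valuation} assigns to each term $t$ a point $\overline t$ so that $\overline\xi=0$, the symbol $T$ and convex combinations have their usual meaning, and
\[
\overline{m_bt}=\midr\{\overline{h(t)}:h\in M_b\}.
\]
Put $V_a(t)=\sup_{h\in M_a}\|\overline{h(t)}-\overline t\|$. The valuation is \emph{good} if
\begin{align}
\|\overline{f(s)}-\overline{f(t)}\|&\le\|\overline s-\overline t\|&&\text{for all terms }f,s,t,\label{eqG1}\\
\|\overline{f(t)}-\overline{g(t)}\|&\le V_a(t)&&\text{for all }a\in L,\ f,g\in M_a\text{ and all terms }t.\label{eqG2}
\end{align}

Suppose first that $L$ is a well-order. Give each term a rank in the well-order $\omega^{1+L}$ by
\[
|\xi|=0,\quad |Tt|=|t|+1,\quad |\lambda s+(1-\lambda)t|=\max\{|s|,|t|\}+1,\quad |m_bt|=|t|+\omega^{1+b}.
\]
For $h\in M_b$ we have $|h(t)|=|t|+|h|<|m_bt|$. So a valuation exists by transfinite recursion on rank, where each stage includes the fixed recursion that evaluates $T$. It satisfies~\eqref{eqG1} by induction on $|f|$. We prove~\eqref{eqG2} by induction on the pair $(|f|,|g|)$, ordered lexicographically. If $f$ or $g$ is $\xi$, it holds by the definition of $V_a$. If $f$ is a convex combination or begins with some $m_b$, then $\overline{f(t)}$ lies in every ball that contains all the points $\overline{f'(t)}$ with $f'\in M_a$ and $|f'|<|f|$, and the induction hypothesis applies. The same goes for $g$. Otherwise both terms begin with $T$, and we use nonexpansiveness.

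The graph of $T$ is $\Sigma^1_1$, so by $\Sigma^1_1$ choice the existence of a good valuation is a $\Sigma^1_1$ property of $L$. By Lemma~\ref{lemOver}, there is a good valuation for an order with a descending sequence $a_0>a_1>\cdots$.

We claim that for $b<a$, any term $t$ and any $\varepsilon>0$, there is an $h\in M_a$ with $V_b(h(t))\le\varepsilon$. Let $\lambda>0$ be a small rational, and put $s_0=t$ and $s_{k+1}=\lambda t+(1-\lambda)m_bs_k$. Each $s_k$ has the form $h(t)$ with $h\in M_a$. By~\eqref{eqG1} we have $\|\overline{s_{k+1}}-\overline{s_k}\|\le(1-\lambda)^k$, so that $\|\overline{m_bs_k}-\overline{s_k}\|\le\lambda+(1-\lambda)^k$. Choose $\lambda$ and $k$ so that this is at most $\varepsilon/2$, and let $s=s_k$. By~\eqref{eqG2}, the set $\{\overline{h(s)}:h\in M_b\}$ has diameter at most $V_b(s)$, so its points are within $\frac12V_b(s)$ of $\overline{m_bs}$. Hence $V_b(s)\le\frac12V_b(s)+\varepsilon/2$, which proves the claim.

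Now let $t_0=\xi$, and use the claim to choose $t_{n+1}=h_n(t_n)$ with $h_n\in M_{a_n}$ and $V_{a_{n+1}}(t_{n+1})\le2^{-n-1}$. Both $\|\overline{t_{n+1}}-\overline{t_n}\|$ and $\|T\overline{t_n}-\overline{t_n}\|$ are at most $V_{a_n}(t_n)\le2^{-n}$. So the points $\overline{t_n}$ converge in norm to a fixed point.
\end{proof}

\section{Nonexpansive maps and $\atr$}

We now show that the recursion of the previous section cannot be avoided. In $\ell_\infty$ this is easy, since one can give each node of a tree its own coordinate. A separable space has no room for infinitely many independent coordinates of a fixed size, and a nonexpansive map cannot magnify a small coordinate into a large one. We get around this as follows. Each node receives a window of values inside the window of its parent, much as in alpha-beta search for games, and the answer found in a small window exerts a small constant push. At a fixed point, that push has opened the window as far as it can go.

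\begin{Definition}[$\aca$]
An infinite set $L\subseteq\Qb\cap[0,1]$ is \emph{thin} if every point of its closure is rational. We let $\Mon(L)$ be the set of nondecreasing functions $z\colon L\to[0,1]$, with the supremum metric.
\end{Definition}

\begin{Lemma}[$\aca$]\label{lemMon}
If $L$ is thin, then $\Mon(L)$ is a bounded hyperconvex complete separable metric space. It is also a weak$^*$ compact convex set in $\ell_1(L)^*$ with weak$^*$ normal structure.
\end{Lemma}

\begin{proof}
As $L$ is thin, each nonempty final segment of $L$ has the form $L\cap[c,1]$ or $L\cap(c,1]$ with $c$ rational. For $z\in\Mon(L)$, the function $\lfloor kz\rfloor/k$ is the average of the indicators of the $k$ final segments $\{z\ge j/k\}$, $1\le j\le k$. So $\Mon(L)$ is the closed convex hull of a sequence of indicators, and a code for $z$ as a point of this space is obtained arithmetically from its values. The set is clearly closed under pointwise limits. If $\|z_m-z_n\|\le r_m+r_n$ for all $m,n$, then $\max\{0,\sup_n(z_n-r_n)\}$ belongs to $\Mon(L)$ and is within $r_n$ of each $z_n$. This proves hyperconvexity.

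Let $C$ be a weak$^*$ closed convex subset of diameter $\Delta>0$. It is a closed subset of the compact space $[0,1]^L$, so its pointwise supremum $v$ and infimum $u$ exist, and $v-u\le\Delta$. Fix $k$ with $1/k<\Delta$. For $j<k$, the closed sets $\{z\in C:z(t)\ge j/k\}$, where $t$ ranges over the points with $v(t)>j/k$, are nonempty and form a chain. So they have a common element $z_j$. For each $t$, some $z_j$ then satisfies $z_j(t)\ge v(t)-1/k$. Symmetrically, there are $k$ elements of $C$ such that, at each $t$, one of them is at most $u(t)+1/k$. Let $w$ be the average of these $2k$ elements. Then $v(t)-w(t)$ and $w(t)-u(t)$ are at most $((2k-1)\Delta+1/k)/2k$ for all $t$. Thus $\delta(w,C)<\Delta$.
\end{proof}

\begin{Proposition}[$\aca$]\label{propRev}
For every well-founded tree $S$, there are a thin set $L$ and a nonexpansive map $T\colon\Mon(L)\to\Mon(L)$, uniformly arithmetical in $S$, such that $T$ has at most one fixed point, and every fixed point arithmetically defines a kernel of $S$.
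\end{Proposition}

\begin{proof}
We first define $L$. For $\sigma\in\Nb^{<\Nb}$ let $\epsilon_\sigma=(-1)^{|\sigma|}$. Put $\ell_\varnothing=1$, $p_\varnothing=0$, $q_\varnothing=1$, and
\[
\ell_{\sigma n}=2^{-n-2}\ell_\sigma,\qquad q_{\sigma0}=p_\sigma,\qquad p_{\sigma n}=q_{\sigma n}+\epsilon_\sigma\ell_{\sigma n},\qquad q_{\sigma(n+1)}=p_{\sigma n}.
\]
Then $q_\sigma-p_\sigma=\epsilon_\sigma\ell_\sigma$. Let $I_\sigma$ be the open interval between $p_\sigma$ and $q_\sigma$. The intervals $I_{\sigma0},I_{\sigma1},\dots$ are laid end to end, starting at $p_\sigma$, and they fill the half of $I_\sigma$ next to $p_\sigma$. Let
\[
L=\{0,1\}\cup\{p_{\sigma n}:\sigma\in S,\ n\in\Nb\}.
\]
If $c\in[0,1]$ is irrational, then by well-foundedness there is a longest $\sigma\in S$ with $c\in I_\sigma$. So $c$ lies either in the open half of $I_\sigma$ next to $q_\sigma$, or in some $I_{\sigma n}$ with $\sigma n\notin S$. These intervals are disjoint from $L$, and hence $L$ is thin.

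Next we define $T$. For $z\in\Mon(L)$ and $\sigma\in S$, the sequence $\la z(p_{\sigma n})\ra_n$ is monotone, so
\[
o_\sigma(z)=\lim_{n\to\infty}z(p_{\sigma n})
\]
exists, and it is a $1$-Lipschitz function of $z$. Enumerate the sequences $\tau=\sigma n$ with $\sigma\in S$ so that each comes after its nonempty proper initial segments and after all $\sigma k$ with $k<n$. We define $z'=Tz$ by recursion in this order. Put $z'(0)=0$ and $z'(1)=1$. For $\tau=\sigma n$, let
\[
A_\tau=z'(q_\tau)+\epsilon_\sigma\ell_\tau,\qquad B_\tau=z'(q_\sigma)-\epsilon_\sigma\ell_\tau,
\]
and, writing $\med$ for the median of three numbers, put
\begin{equation}\label{eqT}
z'(p_\tau)=
\begin{cases}
\med\bigl(A_\tau,\ B_\tau,\ o_\tau(z)+\tfrac34\epsilon_\sigma\ell_\tau\bigr)&\text{if }\tau\in S,\\
A_\tau&\text{otherwise.}
\end{cases}
\end{equation}

We show by induction that $\epsilon_\sigma(B_\tau-A_\tau)\ge0$. As $z'(p_\tau)$ lies between $A_\tau$ and $B_\tau$, this inequality gives
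\begin{equation}\label{eqWidth}
\epsilon_\tau\bigl(z'(q_\tau)-z'(p_\tau)\bigr)\ge\ell_\tau\qquad\text{and}\qquad\epsilon_\sigma\bigl(z'(q_\sigma)-z'(p_\tau)\bigr)\ge\ell_\tau.
\end{equation}
Note that the first inequality also holds at the root. What we must check is that $\epsilon_\sigma(z'(q_\sigma)-z'(q_\tau))\ge2\ell_\tau$. For $n=0$, this follows from the first inequality of~\eqref{eqWidth} for $\sigma$, since $\ell_\sigma=4\ell_\tau$. For $n>0$, it is the second inequality for $\sigma(n-1)$.

When $p_\tau$ is reached in the recursion, its two neighbours among the points already treated are $q_\tau$ and $q_\sigma$, and its value lies between theirs. So $z'$ is nondecreasing. Translation and the median are $1$-Lipschitz for the maximum norm, so each value $z'(p_\tau)$ is a $1$-Lipschitz function of $z$. Thus $T$ is a nonexpansive self-map of $\Mon(L)$. Each $z'(p_\tau)$ is a finite expression in the numbers $o_\rho(z)$, so a code for $T$ exists arithmetically.

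Suppose now that $Tz=z$, and let
\[
W=\{\sigma\in S:o_\sigma(z)=z(q_\sigma)\}.
\]
We prove the following by transfinite induction on $\sigma\in S$:
\begin{quote}
if $\sigma$ has a child in $S\setminus W$, then $\sigma\in W$; otherwise $o_\sigma(z)=z(p_\sigma)+\frac12\epsilon_\sigma\ell_\sigma$, and $\sigma\notin W$.
\end{quote}
We assume that $\epsilon_\sigma=1$, the other case being symmetric. Let $\tau=\sigma n$.

If $\tau\in W$, the third entry of the median in~\eqref{eqT} is $z(q_\tau)+\frac34\ell_\tau<A_\tau$, so $z(p_\tau)=A_\tau$. This also holds if $\tau\notin S$. If $\tau\in S\setminus W$, then $o_\tau(z)=z(p_\tau)-\frac12\ell_\tau$ by the induction hypothesis, so
\[
z(p_\tau)=\med\bigl(A_\tau,\ B_\tau,\ z(p_\tau)+\tfrac14\ell_\tau\bigr).
\]
This forces $z(p_\tau)=B_\tau$.

Suppose that some $\sigma n$ is in $S\setminus W$. If $z(p_{\sigma k})=B_{\sigma k}$, then $A_{\sigma(k+1)}=B_{\sigma(k+1)}$, because $\ell_{\sigma k}=2\ell_{\sigma(k+1)}$. Hence $z(p_{\sigma k})=z(q_\sigma)-\ell_{\sigma k}$ for all $k\ge n$, and $\sigma\in W$. If there is no such child, then $z(p_{\sigma n})=z(q_{\sigma n})+\ell_{\sigma n}$ for all $n$. Summing over $n$ gives $o_\sigma(z)=z(p_\sigma)+\frac12\ell_\sigma$, which is less than $z(q_\sigma)$ by~\eqref{eqWidth}. This completes the induction.

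So $W$ is the kernel of $S$. We have also seen that $z(p_\tau)$ is $B_\tau$ for $\tau\in S\setminus W$ and is $A_\tau$ otherwise. Thus $W$ determines $z$, and the fixed point is unique.
\end{proof}

We can now state the main result.

\begin{Theorem}[$\aca$]\label{thMain}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\atr$;
\item the weak$^*$ Kirk theorem for norm separable convex sets;
\item the Sine--Soardi theorem for complete separable metric spaces;
\item for every thin $L$, every nonexpansive self-map of $\Mon(L)$ has a fixed point;
\item the Sine--Soardi theorem for Baire or Borel maps on the unit ball of $\ell_\infty$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Lemma~\ref{lemFrame} and Proposition~\ref{propFrame}, (a) implies (b) and (c). Each of these implies (d) by Lemma~\ref{lemMon}, and (d) implies (a) by Proposition~\ref{propRev} and Lemma~\ref{lemKernel}. Proposition~\ref{propLinf} shows that (a) implies (e).

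Finally, assume (e) and let $S$ be a well-founded tree. Index the coordinates by $\Nb^{<\Nb}$, and put $(Tx)_\sigma=\sup\{1-x_{\sigma n}:\sigma n\in S\}$, with $\sup\varnothing=0$. This map is nonexpansive and of Baire class $1$. By transfinite induction, a fixed point is the indicator of a kernel of $S$. So (a) holds.
\end{proof}

By Corollary~\ref{corJump}, the fixed point in Kirk's theorem can be chosen as a Baire class $1$ function of the data. Nothing of this kind is true here.

\begin{Corollary}\label{corBorel}
No Borel function assigns a fixed point to every code for a nonexpansive self-map of a space $\Mon(L)$, $L$ thin, even if we consider only maps with a unique fixed point. Moreover, for each computable ordinal $\alpha$ there is such a map, with an arithmetical code, whose fixed point is not computable from $\emptyset^{(\alpha)}$.
\end{Corollary}

\begin{proof}
For each Borel $B\subseteq2^\Nb$, a Borel code for $B$ yields a continuous family of well-founded trees $S_x$ such that $x\in B$ if and only if the root is in the kernel of $S_x$. By Proposition~\ref{propRev}, a Borel function as in the statement would give a countable bound on the ranks of all Borel sets. For the second claim, take a computable well-founded tree whose kernel is not arithmetical in $\emptyset^{(\alpha)}$.
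\end{proof}

\begin{Question}
Is the weak$^*$ Kirk theorem provable in $\atr$ for Borel maps on sets that need not be norm separable?
\end{Question}

\begin{Question}
Baillon~\cite{Baillon} proved that commuting nonexpansive self-maps of a bounded hyperconvex space have a common fixed point. Is this provable in $\atr$ for two Borel maps on the unit ball of $\ell_\infty$?
\end{Question}

\section{Minimal sets and leftmost paths}

It remains to measure the application of Zorn's lemma in the weak$^*$ case. The reversal needs only affine maps on the probability measures of one countable compact space. In a related spirit, Humphreys and Simpson~\cite{HS} showed that the existence of weak$^*$ closed linear spans in $\ell_1$ requires $\pica$.

\begin{Theorem}[$\aca$]\label{thPi}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\pica$;
\item the minimal set principle for norm separable weak$^*$ compact convex sets.
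\end{enumerate}
\end{Theorem}

\begin{proof}
Assume (a), and use the frame of Lemma~\ref{lemFrame}(ii). A hull is invariant if and only if $\dist(Ta,\hull Y)\le\dist(a,\hull Y)$ for all $a$ in a dense sequence of $K$. So invariance is an arithmetical property of $Y$, as is inclusion between hulls. Let $N$ be a countable coded $\beta$-model containing the data~\cite[Theorem~VII.2.10]{Simpson}, and let $\la i_n\ra$ list each number infinitely often. Start with a dense sequence $Y_0\in N$. Given $Y_n$, let $\spc Y_n$ be the class of all $Y$ whose hull is invariant and contained in $\hull Y_n$. Let $Y_{n+1}$ be the first element of $\spc Y_n\cap N$ such that
\[
s_{Y_{n+1}}(i_n)\le s_Y(i_n)+2^{-n}
\]
for all $Y\in\spc Y_n\cap N$. As $N$ is a $\beta$-model, this inequality holds for all $Y\in\spc Y_n$.

The set $C=\bigcap_n\hull Y_n$ is invariant, weak$^*$ closed and convex, and it is nonempty by~\ref{F2}. Any nonempty weak$^*$ closed convex $C'\subseteq C$ is the hull of a sequence $Y$ that is dense in it. If $C'$ is invariant, then $Y\in\spc Y_n$ for all $n$. So each $x\in C$ satisfies $\varphi_{i_n}(x)\le s_Y(i_n)+2^{-n}$ for all $n$, and $x\in C'$. Thus $C$ is minimal.

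Now assume (b), and let $S$ be a tree with a path. We find a leftmost path. By placing the given tree above $\la1\ra$, we may assume that the nodes of $S$ beginning with $0$ are exactly $\la0\ra$ and the $\la0,n\ra$ for $n\in\Nb$. Let $\Omega$ be the one-point compactification of $S\times(\omega+1)$, where $S$ is discrete, and let $\infty$ be the added point. Let $K\subseteq C(\Omega)^*=\ell_1(\Omega)$ be the set of probability measures, that is, the closed convex hull of the Dirac measures $\mathbf e_x$. It is weak$^*$ compact. Indeed, the masses of a pointwise limit are read off arithmetically from its values on the indicators of the clopen sets $\{(\sigma,n)\}$, $\{\sigma\}\times(\omega+1)$ and $\Omega$.

Define $f\colon\Omega\to\Omega$ as follows, where $n<\omega$:
\[
f(\sigma,n)=\begin{cases}(\sigma n,0)&\text{if }\sigma n\in S,\\(\sigma,n+1)&\text{otherwise,}\end{cases}
\qquad f(\sigma n,\omega)=(\sigma,n+1),\qquad f(\varnothing,\omega)=\infty,\qquad f(\infty)=(\varnothing,0).
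\]
Let $T\mu=f_*\mu$ be the image measure. This map is nonexpansive. Let $C$ be a minimal invariant set for $T$.

We first show that $\mathbf e_\infty\in C$. Along any $f$-orbit, either the node $\sigma$ stabilizes or its length tends to infinity. So $g(x)=\lim_kf^k(x)$ exists, and it is either $\infty$ or of the form $(\sigma,\omega)$. For $\sigma\ne\varnothing$, the point $g(\sigma,\omega)$ is either $\infty$ or some $(\tau,\omega)$ with $\tau$ after $\sigma$ in the Kleene--Brouwer order. Also
\[
g(\varnothing,\omega)=g(\infty)=(\la0,0\ra,\omega)\qquad\text{and}\qquad g(\la0,n\ra,\omega)=(\la0,n+1\ra,\omega).
\]
So every $g$-orbit eventually runs through distinct points of the form $(\sigma,\omega)$, and therefore converges to $\infty$. If $\mu\in C$, then $g_*\mu$ is the weak$^*$ limit of $\la T^k\mu\ra$ and lies in $C$. By arithmetical induction all the measures $g^k_*\mu$ lie in $C$, and so does their weak$^*$ limit $\mathbf e_\infty$.

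The set $A=\{x:\mathbf e_x\in C\}$ exists arithmetically. It is closed and $f$-invariant, and it contains $\infty$. For a path $\Lambda$ through $S$, let
\[
A_\Lambda=\{\infty\}\cup\{(\sigma,n):\sigma\in S\text{ branches off to the left of }\Lambda,\ n\le\omega\}\cup\{(\Lambda\res k,n):k\in\Nb,\ n\le\Lambda(k)\}.
\]
This set is also closed and $f$-invariant. So the measures in $C$ that are supported on $A_\Lambda$ form an invariant weak$^*$ closed convex set, which contains $\mathbf e_\infty$. By minimality it is all of $C$, and hence $A\subseteq A_\Lambda$.

Call $\sigma\in S$ \emph{open} if $(\sigma,0)\in A$ and $(\sigma,\omega)\notin A$. The root is open, because $S$ has a path $\Lambda$ and $(\varnothing,\omega)\notin A_\Lambda$. If $\sigma$ is open, then, as $A$ is closed, there is a greatest $n<\omega$ with $(\sigma,n)\in A$. By invariance, $\sigma n$ is in $S$ and is open. We thus obtain a path $\Lambda_*$ all of whose initial segments are open. For every path $\Lambda$ and every $k$ we have $(\Lambda_*\res k,0)\in A_\Lambda$, so $\Lambda_*$ is equal to $\Lambda$ or to the left of it. Hence $\Lambda_*$ is the leftmost path, and (a) follows by~\cite{Marcone}.
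\end{proof}

\end{document}
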